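\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Sp}{\mathbf S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Geometric cyclic presentations\\ and twisted Dunwoody manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the prime closed orientable 3-manifolds which have a geometric cyclic presentation, with no symmetry assumed on the Heegaard diagram. They are the Dunwoody manifolds, that is the strongly-cyclic branched coverings of $(1,1)$-knots, together with a second family, whose members are cyclic branched coverings of the connected sum of a lens space with its mirror image. The second family gives new prime manifolds exactly when the number of generators is even and at least four. For an odd number of generators we also determine the prime summands of the manifolds which are not prime.
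\end{abstract}

\section{Introduction and preliminaries}

Which closed orientable 3-manifolds have a Heegaard diagram inducing a cyclic presentation of the fundamental group? Most known examples come from the diagrams with a rotational symmetry constructed by Dunwoody \cite{Du}. Grasselli and Mulazzani \cite{GM} proved that the manifolds represented by these diagrams are cyclic coverings of lens spaces branched over $(1,1)$-knots, and Cattabriga and Mulazzani \cite{CM} proved that all strongly-cyclic branched coverings of $(1,1)$-knots arise in this way. Dunwoody had already noticed that the Fibonacci manifolds of \cite{HKM} have a symmetry of another kind. Howie and Williams \cite{HW} traced the difference to a reversal of orientation, and classified the planar graphs which can be Whitehead graphs of cyclic presentations. The few known geometric families outside Dunwoody's scheme are surveyed and extended by Williams in \cite{Wi}. These results leave our question open for two reasons. A presentation does not determine a diagram, so a symmetry of the words need not come from a symmetry of the diagram (see Remark 2). Moreover, a diagram outside Dunwoody's scheme may still represent a Dunwoody manifold, as happens for the Fibonacci manifolds.

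Our main result (Theorem \ref{main}) removes from the theorem of \cite{GM} every hypothesis on the shape of the diagram. If an irreducible manifold with non-cyclic fundamental group has a geometric cyclic presentation, then this presentation is induced either by a Dunwoody diagram of the manifold or by a diagram of one further kind, which we call twisted. In both cases the manifold is a cyclic covering branched over a knot. We then show that all prime manifolds with a geometric cyclic presentation on $n$ generators are Dunwoody manifolds if and only if $n$ is odd or $n=2$ (Corollary \ref{prime} and Theorem \ref{new}). Finally, we drop irreducibility (Theorem \ref{composite}). Here we obtain the exact list of prime summands for odd $n$, but only a necessary condition for even $n$.

The proof lets the shift extension of the free group (see \cite{Bo}) act on Johannson's characteristic decomposition of a handlebody. The use of rigidity and of such decompositions in the study of geometric words goes back to Otal \cite{Ot} and Cashen \cite{Ca}. Our task is to show that, for a cyclic presentation, there are so few pieces that their symmetries can be assembled.

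Closed 3-manifolds are connected and orientable. We count $\Sp^3$ and $\Sp^1\times\Sp^2$ among the lens spaces. A {\it $(g,1)$-knot\/} meets each handlebody of some genus $g$ Heegaard splitting in one trivial arc. An $n$-fold cyclic covering branched over a knot is {\it strongly-cyclic\/} if its branching index is $n$.

Let $F_n$ be the free group on $x_0,\ldots,x_{n-1}$, and let $\theta(x_i)=x_{i+1}$, with indices mod $n$. For $w\in F_n$, the cyclic presentation
$$G_n(w)=\langle x_0,\ldots,x_{n-1}\mid w,\theta(w),\ldots,\theta^{n-1}(w)\rangle$$
is {\it geometric for $M$\/} if there are a Heegaard splitting $M=U\cup_\Sigma U'$, a complete system $\cD=\{D_0,\ldots,D_{n-1}\}$ of meridians of $U'$, and an identification $\pi_1U=F_n$ under which $D_i$ represents the conjugacy class of $\theta^i(w)$. This includes every cyclic presentation read from a Heegaard diagram, whether or not the words read are reduced.

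We shall work in the group
$$E=F_n\rtimes_\theta\Z_n=\langle x,t\mid t^n\rangle\cong\Z*\Z_n,\qquad x_i=t^ixt^{-i},$$
and use the following standard properties of free products. A non-trivial element of finite order lies in a unique conjugate of $\langle t\rangle$, and this conjugate is the normalizer of the subgroup it generates. In particular, all involutions of $E$ are conjugate. A non-cyclic subgroup of $F_n$ has trivial centralizer in $E$. A finitely generated subgroup $V$ of $E$ is a free product of cyclic groups of orders $m_1,\ldots,m_r$, each infinite or a divisor of $n$ greater than one. We set
$$e(V)=-\chi(V)=\sum_{i=1}^r\Bigl(1-\frac1{m_i}\Bigr)-1 .$$
If $V$ has a free subgroup of rank $g$ and index $h$, then $e(V)=(g-1)/h$. An infinite virtually cyclic subgroup of $E$ is isomorphic to $\Z$ or to $\Z_2*\Z_2$.

\section{Twisted Dunwoody manifolds}

Let $(\Sigma,\cC,\cD)$ be a genus $n$ Heegaard diagram of $M$, with $n\ge2$. Cut $\Sigma$ along $\cC$ and cap the boundary with $2n$ discs. We obtain a sphere containing a graph $\Gamma$, whose vertices are the discs and whose edges are the arcs of $\cD$. The diagram is {\it reduced\/} if each $D_i$ meets $\cC$ and $\Gamma$ has no loops, that is, if the words read along the $D_i$ are non-empty and cyclically reduced.

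The diagram is {\it symmetric\/} if there is a diffeomorphism $\rho$ of $\Sigma$ of order $n$ with $\rho(C_i)=C_{i+1}$ and $\rho(D_i)=D_{i+1}$. A symmetric diagram induces a cyclic presentation. On the sphere above, and on the one obtained in the same way from $\cD$, the map $\rho$ is conjugate to an orthogonal map. It therefore extends to $M$: each handlebody is a ball, on which $\rho$ is linear, together with $n$ handles which are cyclically permuted.

The {\it Dunwoody diagrams\/} $H(a,b,c,n,r,s)$ of \cite{Du,GM} are symmetric, and their $\rho$ is a rotation. We call $n$ the {\it degree\/} of the diagram and of the {\it Dunwoody manifold\/} which it represents. As in \cite{CM}, we allow $a=b=c=0$.

\begin{proposition}[\cite{GM,CM}]\label{known}
a) The Dunwoody manifolds of degree $n$ are exactly the $n$-fold strongly-cyclic coverings of lens spaces branched over $(1,1)$-knots. The covering group is generated by $\rho$.

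b) A reduced symmetric diagram for which $\rho$ preserves orientation is a Dunwoody diagram, up to renumbering the curves.
\end{proposition}

Part b) is contained in the proof of Theorem 3 of \cite{CM}. The quotient by $\rho$ is a genus one diagram with two marked points. It has no trivial arcs, since these would lift to loops. It is shown there that such a diagram has the form $H(a,b,c,1,r,0)$, and that its strongly-cyclic coverings have the form $H(a,b,c,n,r,s)$.

We call a symmetric diagram {\it twisted\/} if $\rho$ reverses orientation and no odd power of $\rho$ has a fixed point on $\Sigma$. Equivalently, $n$ is even and $\rho$ acts on the sphere as a rotation of order $n$ followed by the reflection in the equator. The represented manifold is a {\it twisted Dunwoody manifold\/} of degree $n$. Note that if $\rho$ reverses orientation and the diagram is not twisted, then some power of $\rho$ is a reflection of the sphere.

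\begin{proposition}\label{twisted}
Let $M$ be a twisted Dunwoody manifold of degree $n=2k$. Then $M/\langle\rho^2\rangle$ is the connected sum $L\#(-L)$ of a lens space and its mirror image. If $k>1$, then $M$ is the $k$-fold strongly-cyclic covering of $L\#(-L)$ branched over a $(2,1)$-knot $K$. This knot is invariant under an orientation-reversing involution with exactly two fixed points, both on $K$.
\end{proposition}

\begin{proof}
On each of the two balls, $\rho^2$ is a rotation of order $k$ about a diameter. Hence the quotient of each handlebody is a genus two handlebody, in which the diameter becomes a trivial arc. The involution $\iota$ induced by $\rho$ exchanges the two handles and is antipodal on the quotient ball. It only remains to identify the quotient manifold.

The involution $\iota$ acts freely on the genus two surface $\Sigma_2=\Sigma/\langle\rho^2\rangle$, and $\Sigma_2/\iota$ is the non-orientable surface of genus three. In the sphere obtained by cutting $\Sigma_2$ along $C_0$ and $C_1$, choose an $\iota$-invariant circle which separates the two copies of $C_0$ from the two copies of $C_1$. It divides $\Sigma_2$ into two one-holed tori exchanged by $\iota$, so its image in $\Sigma_2/\iota$ has orientable complement. The same construction applies to $D_0$ and $D_1$. Up to isotopy, the non-orientable surface of genus three contains only one simple closed curve with orientable complement \cite{GAM}. After an equivariant isotopy of $D_0\cup D_1$, the two circles therefore coincide. The genus two diagram is then the connected sum of a genus one diagram and its mirror image.
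\end{proof}

\noindent{\bf Remark 1.} For the Fibonacci and fractional Fibonacci manifolds, such coverings were already known. More generally, Mulazzani \cite{Mu} showed that the periodic Takahashi manifolds are cyclic branched coverings of connected sums of two lens spaces.

\section{Decomposition of a geometric cyclic presentation}

A {\it marked handlebody\/} is a handlebody $R$ with a finite family $\gamma_R$ of disjoint simple closed curves on $\partial R$, none contractible in $R$. It is {\it planar\/} if all components of $\partial R-\gamma_R$ are planar. In this case the number of curves is at least the genus of $R$, and if equality holds then $\partial R-\gamma_R$ is connected. Attaching 2-handles along $\gamma_R$ and capping with balls then gives a closed manifold $\widehat R$.

Cut a planar $R$ along disjoint discs and incompressible annuli which miss $\gamma_R$. Mark each piece $R_i$ with the curves of $\gamma_R$ lying on it and with the cores of the copies of the annuli. The pieces are planar, and
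\begin{equation}\label{sum}
\widehat R\cong\bigl(\#_i\,\widehat R_i\bigr)\;\#\;b\,(\Sp^1\times\Sp^2),
\end{equation}
where $b$ is the first Betti number of the graph dual to the decomposition. Indeed, the boundary circles of the discs and annuli bound disjoint discs in the capping balls. This completes them to spheres, and surgery along these spheres gives the $\widehat R_i$.

We need three kinds of marked handlebodies. In describing them, we count a family of parallel curves as a single curve.
\begin{itemize}
\item[-] {\it Solid tori.}
\item[-] {\it $I$-bundles\/} over surfaces of negative Euler characteristic, marked with the cores of the vertical boundary annuli.
\item[-] {\it Hyperbolic\/} ones, for which $R-\gamma_R$ has a complete hyperbolic metric of finite volume with totally geodesic boundary. The curves correspond to the cusps. We write $\widetilde R\subset\mathbf H^3$ for the universal covering of $R-\gamma_R$.
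\end{itemize}
If $R$ is a planar solid torus, then $\widehat R$ is a lens space, and it is $\Sp^3$ only when the curves are longitudes. If $R$ is a planar $I$-bundle, its base is a sphere or a projective plane with holes, so $\widehat R$ is $\Sp^3$ or $\mathbf{RP}^3$.

\begin{theorem}[Johannson, Thurston]\label{jsj}
Let $H$ be a marked handlebody of genus at least two, whose curves $\gamma_1,\ldots,\gamma_j$ meet every essential disc. There is a finite family $\cA$ of disjoint incompressible annuli missing the curves, with the following properties.

a) Each piece of $H$ cut along $\cA$ is of one of the three kinds above. The tree $T$ dual to the lifts of $\cA$ has no vertex of valence one.

b) Let $\varphi$ be an automorphism of $\pi_1H$ which sends the class of each $\gamma_i$ to that of $\gamma_{\pi(i)}$, for a permutation $\pi$. Then there is a $\varphi$-equivariant automorphism of $T$. It inverts no edge, and on $T/\pi_1H$ it sends the piece containing $\gamma_i$ to the piece containing $\gamma_{\pi(i)}$.

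c) If $R$ is hyperbolic, every automorphism of $\pi_1R$ which permutes the cusp subgroups is induced by a unique isometry of $\widetilde R$.
\end{theorem}

This is the characteristic submanifold theory of \cite{Jo}, for the boundary pattern formed by annular neighbourhoods of the curves; see also \cite[Chapter 2]{CMc}. One takes the frontier of the characteristic submanifold of the completed pattern and discards the boundary-parallel annuli. Part b) follows from the Classification Theorem \cite[Theorem 24.2]{Jo}. The metrics are given by Thurston's theorem \cite{Mo}, applied to the doubles of the pieces. Part c) follows from the Classification Theorem and Mostow--Prasad rigidity.

Since $T$ has no vertex of valence one and $T/\pi_1H$ is finite, $T$ has no proper invariant subtree. So $T$ is the convex hull of the vertices with non-cyclic stabilizer, which exist because $\chi(H)<0$. Each of these is the only vertex fixed by its stabilizer. Hence the automorphism in b) is unique.

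Suppose now that $G_n(w)$ is geometric for $M$, with $w\ne1$. Then $U$, marked with $\cD$, is planar and $\widehat U=M$. Cut $U$ along a maximal family of disjoint, non-parallel essential discs missing $\cD$. We call {\it blocks\/} the resulting pieces which are not balls.

\begin{lemma}\label{blocks}
The shift $\theta$ permutes transitively the conjugacy classes of the fundamental groups of the blocks, compatibly with $D_i\mapsto D_{i+1}$. If a block $H$ has genus $g$ and carries $j$ curves, then $g\le j$. The normalizer $E_H$ of $\pi_1H$ in $E$ meets $F_n$ in $\pi_1H$, and its image in $\Z_n$ is the subgroup $\Z_j$ of order $j$.
\end{lemma}

\begin{proof}
By maximality, the curves on $H$ meet every essential disc of $H$. Equivalently \cite{Ly}, $\pi_1H$ has no free splitting in which all these curves are elliptic. The groups of the blocks are factors of a free splitting of $F_n$ in which all the $D_i$ are elliptic. Hence $\theta(\pi_1H)$ is conjugate into the group of a block $H'$, and $H'$ carries the shifted curves. Applying this to $\theta^{-1}$ as well, we see that $\theta(\pi_1H)$ is conjugate to $\pi_1H'$.

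Every block carries a curve, so the permutation is transitive and its stabilizers in $\Z_n$ have order $j$. A non-trivial free factor of $F_n$ is its own normalizer in $F_n$. Finally, $g\le j$ because $H$ is planar.
\end{proof}

Let $H$ be a block of genus $g\ge2$. By Theorem \ref{jsj} and the uniqueness noted above, the action of $\pi_1H$ on $T$ extends to an action of $E_H$ without inversions. Thus $\Z_j$ acts on the finite graph $\cG=T/\pi_1H$, whose vertices are the pieces. For a piece $R$, let $V_R\subset E_H$ be the stabilizer of a vertex of $T$ over $R$. Then $Z_R=V_R/\pi_1R$ is the stabilizer of $R$ in $\Z_j$.

\begin{lemma}\label{action}
a) If $R$ runs over representatives of the $\Z_j$-orbits of pieces, then
\begin{equation}\label{euler}
\sum_R e(V_R)=\frac{g-1}{j}<1 .
\end{equation}
Solid tori contribute zero, and the other pieces contribute positive amounts.

b) If $R$ is hyperbolic, then $Z_R$ acts on it by isometries, and $V_R$ is the group of all lifts of these isometries to $\widetilde R$.

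c) In this case, if $u\in V_R$ acts as a reflection, its fixed set projects to an embedded ideal polygon, which has at least three ends.
\end{lemma}

\begin{proof}
We have $e(V_R)=-\chi(R)/|Z_R|$, the orbit of $R$ has $j/|Z_R|$ elements, and $\chi(H)$ is the sum of the Euler characteristics of the pieces. This gives a). The group $V_R$ acts faithfully on $\pi_1R$ by conjugation and permutes the cusp subgroups, so b) follows from Theorem \ref{jsj}.

In c), the fixed set of $u$ is a convex totally geodesic surface, orthogonal to $\partial\widetilde R$. Its stabilizer is the centralizer of $u$, which is finite and so meets $\pi_1R$ trivially. It therefore projects homeomorphically onto a component of the fixed set of an isometry of $R-\gamma_R$. This component is simply connected, with finite area and geodesic boundary.
\end{proof}

The last lemma applies the usual description of group actions on handlebodies by graphs of groups \cite{MMZ}.

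\begin{lemma}\label{discs}
Let a finite group act smoothly on a handlebody $R$. Suppose that the group $V$ of all lifts to the universal covering is a subgroup of $E$ isomorphic to $\Z*\Z_a$ or to $\Z_a*\Z_b$, with $a,b\ge2$. Then a single free orbit of disjoint discs cuts $R$ into balls. These balls form one orbit in the first case and two in the second. The stabilizers of the lifted balls are the maximal finite subgroups of $V$.
\end{lemma}

\begin{proof}
By the equivariant loop theorem \cite{MY}, some invariant family of disjoint discs cuts $R$ into balls. Doubling discs if necessary, we may assume that no element exchanges the sides of a disc. Take such a family with the fewest orbits. Then $V$ acts with finite stabilizers on the tree dual to the lifted discs.

If an edge has the same stabilizer as one of its ends, then its ends lie in the same orbit. Otherwise, deleting the orbit of that disc would merge the balls in finite star-shaped clusters, which are again balls. Consequently, if $V_v\subset V_{v'}$, every vertex on the path from $v$ to $v'$ lies in the orbit of $v$ and has stabilizer $V_v$.

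Every finite subgroup fixes a vertex, so the vertex stabilizers are exactly the maximal finite subgroups. These are their own normalizers, so distinct vertices have distinct stabilizers. Distinct maximal finite subgroups intersect trivially, so the edge stabilizers are trivial. By the uniqueness of free product decompositions, the quotient graph is a loop in the first case and a segment in the second.
\end{proof}

\section{Main results}

We can now show that, for an irreducible manifold, the symmetry of the presentation comes from a symmetry of a diagram.

\begin{theorem}\label{main}
Let $M$ be a closed irreducible 3-manifold with non-cyclic fundamental group. Suppose that $G_n(w)$ is geometric for $M$, with $w$ cyclically reduced. Then $M$ has a reduced symmetric diagram whose curves read exactly the words $\theta^i(w)$, and one of the following holds:

i) the diagram is a Dunwoody diagram, up to renumbering, and $M$ is the $n$-fold strongly-cyclic covering of a lens space branched over a $(1,1)$-knot;

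ii) the diagram is twisted, $n=2k\ge4$, and $M$ is the $k$-fold strongly-cyclic covering of $L\#(-L)$ branched over a $(2,1)$-knot, for some lens space $L$.

If $n\ne4$, the diagram can be taken on the given Heegaard surface, with the given curves $D_i$.
\end{theorem}

\begin{proof}
Clearly $n\ge2$ and $w\ne1$.

\smallskip
{\it Step 1: the shape of the decomposition.} By Lemma \ref{blocks}, the groups $\pi_1\widehat H$ of the blocks are all isomorphic. Since $M$ is irreducible and not simply connected, (\ref{sum}) shows that there is only one block and that the graph dual to the discs is a tree. A ball cannot be a leaf of this tree, so there are no discs. Thus $\cD$ meets every essential disc of $U$. We have $H=U$ and $E_H=E$, and the sum in (\ref{euler}) is $1-1/n$.

By (\ref{sum}) again, $\cG$ is a tree, one piece $R_0$ has $\widehat R_0\cong M$, and all other pieces have $\widehat R\cong\Sp^3$. The piece $R_0$ is hyperbolic, since $\pi_1M$ is not cyclic. It is fixed by $\Z_n$, since pieces in the same orbit have isomorphic groups $\pi_1\widehat R$. Write $V_0=V_{R_0}$, and let $v_0$ be the vertex of $T$ which it fixes.

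If $R_0=U$, Lemma \ref{action} gives the following property.
\begin{itemize}
\item[$(*)$] There is a diffeomorphism $\rho$ of $U$ of order $n$, with $\rho(D_i)=D_{i+1}$, such that $E$ is the group of all lifts of the powers of $\rho$, and $t$ is a lift of $\rho$.
\end{itemize}
In Steps 2--4 we suppose $R_0\ne U$. We prove that $n=4$, and that $(*)$ holds after a change of the Heegaard splitting.

\smallskip
{\it Step 2: the leaves.} Let $R_1$ be a leaf of $\cG$, and write $V_1=V_{R_1}$. If $R_1$ were a solid torus, its annulus would be longitudinal and $T$ would have a vertex of valence one. So $R_1$ has genus $g_1\ge2$. Being planar, it carries at least one $D_i$. Since $\Z_n$ is transitive on $\cD$, the leaves form a single orbit and carry all the $D_i$. There are at least two leaves, so no leaf is fixed by $\Z_n$. Each leaf carries $h=|Z_{R_1}|$ of the curves $D_i$.

By (\ref{euler}) we have $0<e(V_1)<1$. So $V_1$ is not free, and it contains an element $u\ne1$ of finite order. The conjugate of $\langle t\rangle$ containing $u$ fixes a vertex $v'$ of $T$. The image of $v'$ in $\cG$ is fixed by $\Z_n$, so it is not a leaf. Hence $u$ fixes two distinct vertices, and in particular it fixes an edge at the vertex fixed by $V_1$. The stabilizer $C$ of this edge is infinite, virtually cyclic and has torsion, so $C\cong\Z_2*\Z_2$. Since $R_1$ has only one annulus, $C$ maps onto $Z_{R_1}$. This image is non-trivial, cyclic and generated by involutions. Therefore $h=2$, and $(g_1-1)/2<1$ gives
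$$g_1=2,\qquad e(V_1)=\tfrac12 .$$
There are $n/2$ leaves, so $n$ is even and $n\ge4$.

The stabilizer of $v'$ is infinite and has a free factor $\Z_n$. Its value of $e$ is thus at least $\frac12-\frac1n$, with equality only for $\Z_n*\Z_2$. By (\ref{euler}), equality holds, and all pieces other than the leaves and the image of $v'$ are solid tori. So the image of $v'$ is $R_0$. It follows that $V_0\cong\Z_n*\Z_2$ and that $R_0$ has genus $n/2$.

The piece $R_0$ is planar and carries no $D_i$, so it has at least $n/2$ annuli. Each of them leads in $\cG$ to at least one leaf. Hence there are exactly $n/2$ annuli, permuted transitively by $\Z_n$, and each leads along an unbranched path to one leaf. The solid tori along these paths have two longitudinal annuli, so they are products. Choosing the stabilizers along a lift of one path, we obtain
$$E=V_0*_CV_1 .$$
The stabilizers in $V_0$ of the cusps of $\widetilde R_0$ are the conjugates of $C$. Every involution of $V_0$ lies in one of them. Indeed, it is conjugate in $E$ to $u$, so it fixes a vertex over a leaf, and hence an edge at $v_0$.

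\smallskip
{\it Step 3: $n=4$.} Let $\sigma$ be the element of order two of $\Z_n$. Suppose that it reverses the orientation of $R_0$. Each involution of $V_0$ covers $\sigma$ and fixes an ideal point, so it is a reflection. Each cusp stabilizer is then generated by two reflections, and the fixed set of $\sigma$ has two ends in each cusp of $R_0$. This gives $n$ ends in all. On the other hand, the free factor $\Z_2$ of $V_0$ is its own centralizer in $V_0$. The polygon which it determines by Lemma \ref{action} therefore has $n/2$ distinct translates under $\Z_n$. They are components of the fixed set of $\sigma$, with at least $3n/2$ ends in all, a contradiction.

So $\sigma$ preserves the orientation of $R_0$. Let $t'$ generate the factor $\Z_n$ of $V_0$. Then $(t')^{n/2}$ is a half-turn of $\mathbf H^3$. It fixes a cusp point, and hence all the images of that point under $\langle t'\rangle$. There are $n/2$ such images, because $\Z_n$ is transitive on the cusps of $R_0$. A half-turn fixes only two ideal points, so $n=4$.

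\smallskip
{\it Step 4: regluing.} The leaf $R_1$ has genus two and three curves: two of the $D_i$, and the core $c$ of its annulus. We claim that $V_1$ is the group of lifts of the powers of an orientation-preserving involution of $R_1$, which exchanges the first two curves and reverses $c$.

If $R_1$ is hyperbolic, take the isometry given by Lemma \ref{action}. If it reversed orientation, the involutions of $C$ would be reflections, and its fixed set would have exactly two ends, both at $c$. This contradicts part c) of that lemma. If $R_1$ is an $I$-bundle, it is the product of a pair of pants and an interval. The outer automorphism defined by $V_1$ exchanges two boundary classes and inverts the third, so it is induced by a reflection of the pair of pants. The product of this reflection with the reflection of the interval is the required involution.

In each of the orbifolds $R_0/\Z_4$ and $R_1/\Z_2$, the annuli project to a disc with two cone points of order two, whose group is $C$. Glue the two discs by a diffeomorphism inducing the identity of $C$. The resulting orbifold has group $V_0*_CV_1=E$. Let $U^*$ be its covering corresponding to $F_4$. It consists of $R_0$ and two copies of $R_1$, attached along annuli in the pattern of a tree. So $U^*$ is an orientable irreducible manifold with free fundamental group, that is, a handlebody.

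The four curves coming from the $D_i$ are cyclically permuted by the covering group and represent the classes $\theta^i(w)$. Their complement in $\partial U^*$ is connected. Indeed, $\partial R_0-\gamma_{R_0}$ is connected, because $R_0$ is planar of genus two with two curves; and each component of $\partial R_1-\gamma_{R_1}$ is adjacent to $c$, because $\Sigma-\cD$ is connected. We thus have a Heegaard splitting of $\widehat{U^*}$, and $\widehat{U^*}\cong\widehat R_0\cong M$ by (\ref{sum}). Replace $U$ by $U^*$. Then $(*)$ holds, and Step 1 applies to the new splitting too.

\smallskip
{\it Step 5: an invariant system $\cC$.} Apply Lemma \ref{discs} to the action in $(*)$. We get $n$ discs, cyclically permuted by $\rho$, which cut $U$ into one ball. Let $B$ be the lifted ball fixed by $t$, and let $yB$ be an adjacent one. Then $E=\langle y\rangle*\langle t\rangle$, and the balls adjacent to $B$ are the $t^iy^{\pm1}B$.

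Multiply $y$ on both sides by powers of $t$, so that its normal form in $x,t$ begins and ends with $x^{\pm1}$. Each non-zero power of $y$ then begins and ends with $x^{\pm1}$, and has at least as many letters $x^{\pm1}$ as $y$. So nothing cancels between the syllables of a reduced word in $y$ and $t$. Since $x$ is such a word, $y=x^{\pm1}$.

The balls adjacent to $B$ are therefore the $x_i^{\pm1}B$. In other words, the discs are dual to the basis $x_0,\ldots,x_{n-1}$. Their boundaries form a system $\cC$ such that $(\Sigma,\cC,\cD)$ is symmetric and the word read along $D_i$ is conjugate to $\theta^i(w)$.

\smallskip
{\it Step 6: reduction.} Isotope $\cC$ equivariantly so that it meets $\cD$ transversally in as few points as possible. The graph $\Gamma$ is connected, since $\cD$ meets every essential disc. Its vertices have a common degree $d$ and form two free orbits.

Suppose that $\Gamma$ has a loop. Among the discs cut off by loops choose an innermost one $\Omega$, with its loop at the vertex $v$. It contains no other loop, and hence no other vertex of the orbit of $v$. If $\Omega$ contains no vertex, it is a bigon between $\cC$ and $\cD$. Its translates are disjoint and can be removed simultaneously, contrary to minimality. So $\Omega$ contains a vertex $v'$ of the other orbit, and by connectedness we may take $v'$ adjacent to $v$. Any other vertex $\rho^l(v')$ is adjacent to $\rho^l(v)\ne v$, so it lies outside $\Omega$. Hence all $d$ edges at $v'$ end at $v$, which leaves no room at $v$ for a loop. This contradiction shows that the diagram is reduced. Its curves therefore read the words $\theta^i(w)$.

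No power of $\rho$ is a reflection of the sphere. The fixed circle of such a reflection would miss $\cC$ and $\cD$, which are permuted freely, and so it would disconnect $\Gamma$. Thus either $\rho$ preserves orientation or the diagram is twisted, and Propositions \ref{known} and \ref{twisted} apply. In the twisted case $n\ne2$, because $L\#(-L)$ is irreducible only when it is $\Sp^3$.
\end{proof}

\noindent{\bf Remark 2.} Irreducibility is needed. The presentation $G_n(x_0^p)$ is geometric for every connected sum $L(p,q_0)\#\cdots\#L(p,q_{n-1})$. A symmetric diagram inducing it would give a homeomorphism permuting the summands transitively. This is impossible if two summands are not homeomorphic.

\begin{corollary}\label{prime}
A prime closed 3-manifold has a geometric cyclic presentation if and only if it is a Dunwoody manifold or a twisted Dunwoody manifold. If it has one on $n$ generators, with $n$ odd or $n=2$, then it is a Dunwoody manifold.
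\end{corollary}

\begin{proof}
By geometrization, the prime manifolds not covered by Theorem \ref{main} are lens spaces. These are the Dunwoody manifolds of degree one.
\end{proof}

A manifold may belong to both families. The next theorem shows that, for every remaining value of $n$, the second family cannot be omitted.

\begin{theorem}\label{new}
For every even $n\ge4$ there are infinitely many hyperbolic twisted Dunwoody manifolds, of degree $n$ and Heegaard genus $n$, which are not Dunwoody manifolds of any degree.
\end{theorem}

\begin{proof}
In the Appendix we construct a twisted diagram $(\Sigma,\cC,\cB)$ of genus $n$ with two properties: the handlebody $U$ with meridians $\cC$, marked with $\cB$, is hyperbolic, and the curves $B_i$ form a basis of $H_1(U;\mathbf Q)$.

Let $\tau$ be the product of the Dehn twists about the $B_i$, with signs $\varepsilon_i=(-1)^i$. Since $\rho$ reverses orientation, we can choose $\tau$ to commute with $\rho$. For each prime $p$, the diagram $(\Sigma,\cC,\tau^p(\cC))$ is then twisted. Let $M_p$ be the manifold it represents.

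Let $Y$ be the complement of $\cB$ in the double of $U$. It is the double of $U-\cB$ along its geodesic boundary, so it is hyperbolic with $n$ cusps. Let $(\mu_i,\lambda_i)$ be a positively oriented basis of the $i$-th cusp, with $\mu_i$ a meridian and $\lambda_i$ lying on $\Sigma$. For a suitable orientation of $Y$, the manifold $M_p$ is the Dehn filling of $Y$ along the slopes $\mu_i+\varepsilon_ip\lambda_i$. Modulo $p$ these slopes are the meridians. Hence
$$H_1(M_p;\Z_p)\cong H_1(U;\Z_p)\cong\Z_p^n ,$$
and $M_p$ has Heegaard genus $n$. The core $\kappa_i$ of the $i$-th filling solid torus is homologous to $\pm\lambda_i$. So for large $p$ the cores form a basis of this group.

By the hyperbolic Dehn filling theorem \cite{Th}, for large $p$ the manifold $M_p$ is hyperbolic, and the cores are geodesics shorter than all other primitive closed geodesics. Their lengths tend to zero, so there are infinitely many distinct $M_p$. Every isometry of $M_p$ permutes the cores, and so defines an element of the finite mapping class group of $Y$.

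We claim that, for large $p$, an orientation-preserving isometry of $M_p$ preserves the parity of the indices of the cores. Suppose that it sends $\mu_i$ to $a\mu_l+b\lambda_l$ and $\lambda_i$ to $c\mu_l+d\lambda_l$. Then $ad-bc=1$, the four integers are bounded independently of $p$, and
$$(a+\varepsilon_ipc,\;b+\varepsilon_ipd)=\pm(1,\;\varepsilon_lp).$$
For large $p$ this forces $c=0$, then $a=d=\pm1$, and finally $\varepsilon_l=\varepsilon_i$.

Suppose now that $M_p$ is a Dunwoody manifold of degree $m$, with covering transformation $f$. The group $H_1(M_p;\Z_p)$ is generated by the $f$-orbit of one class. Hence $m\ge n\ge4$, and the cokernel of $f_*-1$ has dimension at most one. All non-trivial powers of $f$ have the same fixed set. A smooth action of a finite group on a closed hyperbolic 3-manifold is conjugate to an isometric one \cite{DL}, so we may take $f$ to be an isometry.

No power of $f$ maps a core to itself reversing its direction. Such a power would fix a point of the core. Then $f$ would fix that point too, so it would preserve the core and reverse it. But then $f^2\ne1$ would fix the core pointwise, while $f$ does not.

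We can therefore orient the cores so that $f_*$ permutes their classes. This permutation of a basis has at least two orbits, since it preserves parity. So the cokernel of $f_*-1$ has dimension at least two, a contradiction.
\end{proof}

We turn to manifolds which need not be prime. In the next statement, cyclic coverings need not be strongly-cyclic, degree one is allowed, and a 2-bridge link is any union of two trivial 2-string tangles.

\begin{theorem}\label{composite}
a) Every closed 3-manifold with a geometric cyclic presentation on $n$ generators is a connected sum of lens spaces and of manifolds $N$ with the following property. A cyclic group of order dividing $n$ acts on $N$, preserving each handlebody of a Heegaard splitting, and the quotient of the Heegaard surface has orbifold Euler characteristic greater than $-2$.

b) Let $n$ be odd. A prime manifold is a summand of a manifold with a geometric cyclic presentation on $n$ generators if and only if it is a summand of a cyclic covering, of degree dividing $n$, either of a lens space branched over a $(1,1)$-knot or of $\Sp^3$ branched over a 2-bridge link.
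\end{theorem}

\begin{proof}
a) If $w=1$, the $D_i$ bound discs in $U$, and the manifold is a connected sum of copies of $\Sp^1\times\Sp^2$. Otherwise, by (\ref{sum}), it is a connected sum of lens spaces and of the manifolds $\widehat R$, where $R$ runs over the hyperbolic pieces of the blocks. Keep one curve of $\gamma_R$ for each cusp. The action of $Z_R$ extends linearly over the 2-handles and the balls of $\widehat R$. By (\ref{euler}), $\chi(\partial R/Z_R)=-2e(V_R)>-2$.

b) Let $R$ be a hyperbolic piece of a block $H$. The group $Z_R$ has odd order, so it preserves orientation. Each free factor of $V_R$ has order at least three, and $0<e(V_R)<1$. So $V_R$ is $\Z_a*\Z_b$ or $\Z*\Z_a$, with $a,b\ge3$. By Lemma \ref{discs}, $R/Z_R$ is respectively a ball with two trivial singular arcs or a solid torus with one.

The curves of $\gamma_R$ project to disjoint simple closed curves in $S=\partial R/Z_R$, which miss the cone points. No two are parallel, and none bounds a disc with fewer than two cone points. Call such a curve {\it free\/} if its lifts have trivial stabilizer. Each component of $\partial R-\gamma_R$ caps off to a sphere, on which its stabilizer acts by rotations. Hence each complementary region in $S$ is planar, and its cone points and its non-free boundary curves together number either zero or two.

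If $S$ is a sphere with four cone points, there is exactly one curve, and it is free. Then $\widehat R/Z_R$ is $\Sp^3$, with a 2-bridge link as singular set.

Let $S$ be a torus with two cone points. It suffices to find a free non-separating curve. Indeed, the lifts of such a curve cut $\partial R$ into planar surfaces, so they determine the second handlebody of $\widehat R$. The quotient of that handlebody is then a solid torus with one trivial singular arc.

The count above gives such a curve, except possibly when there are a non-separating curve $z$ and a curve $c$ surrounding both cone points. In that case $c$ is free. Suppose that the stabilizers of the lifts of $z$ have order $q>1$. Each component of $\partial R-\gamma_R$ is then bounded either by $a$ lifts of $c$, or by $q$ lifts of $c$ and two sides of lifts of $z$. So none has exactly one boundary curve coming from $\cA$. Note also that $\cA\ne\emptyset$, because the $D_i$ account for at most one orbit of cusps. Moreover, all pieces outside the orbit of $R$ are solid tori, because $R$ contributes at least $2/3$ to (\ref{euler}) and any other positive contribution is at least $1/3$.

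No $D_i$ on $H$ lies on a solid torus piece. Otherwise, by transitivity, all of them would. Every essential disc in a piece would then meet the cores of the annuli at least twice; for a solid torus this holds because $T$ has no vertex of valence one. The usual innermost circle and outermost arc argument would make $\partial H$ incompressible in $H$, which is absurd.

Now surgery on $\partial H$ along its curves $D_i$ produces spheres. An innermost circle of $\partial\cA$ on these spheres cuts off a region of $\partial H$ with exactly one boundary curve from $\cA$. As the annuli are incompressible, this region is adjacent to some $D_i$. So it lies on a piece in the orbit of $R$, a contradiction. Thus $q=1$, and the condition in b) is necessary.

Conversely, let $N$ be one of the stated coverings, of degree $d$ dividing $n$. On each side of the bridge surface choose a disc which misses the link and cuts that side into balls, each containing one trivial arc. The boundaries of the two discs lift to families $\cC$ and $\cD$ of $d$ curves each, on a Heegaard surface of $N$. Both families are cyclically permuted and have planar complementary regions.

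Orient the link, and let $P_1,\ldots,P_v$ be the preimages of the points where it crosses the bridge surface positively. Each complementary region of $\cC$ contains exactly one $P_l$, and so does each complementary region of $\cD$. Attach a tube from near $P_l$ to near $P_{l+1}$, for each $l<v$. Both complements become connected and stay planar, so we obtain a Heegaard diagram of genus $d$. The words read along $\cD$ are unchanged, so the induced presentation is cyclic. By (\ref{sum}), the diagram represents $N\#(v-1)(\Sp^1\times\Sp^2)$.

Finally, take the connected sum of $n/d$ copies of this diagram, and call $x_{in/d+l}$ the $i$-th generator of the $l$-th copy. This gives a geometric cyclic presentation on $n$ generators.
\end{proof}

For even $n$, part a) is only a necessary condition, and we leave the following question open.

\medskip
\noindent{\bf Problem.} For even $n$, determine exactly the prime summands of the reducible manifolds with a geometric cyclic presentation on $n$ generators.

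\section{Appendix}

We construct the diagram used in Theorem \ref{new}. It induces the presentation $G_n(x_0x_1^2x_2^{-1})$ of a generalised Fibonacci group of \cite{MR}. This presentation is known to be geometric (see \cite{Wi}); what we need to verify is that the marked handlebody is hyperbolic for every even $n\ge4$.

For each $i$ mod $n$, place a vertex $i^+$ on the equator of a sphere at longitude $2\pi i/n$, and a vertex $i^-$ at longitude $2\pi(i-\frac12)/n$ and latitude $(-1)^i\pi/4$. Join $i^+$ to $(i+1)^+$ along the equator. Join $i^-$ to $(i+2)^-$ eastwards along their parallel. Join $i^-$ to $(i-1)^+$ and to $i^+$ by disjoint arcs running between that parallel and the equator. The resulting graph $\Gamma$ is invariant under the map $\rho$ given by the rotation through $2\pi/n$ followed by the reflection in the equator. Its only multiple edges occur for $n=4$, where $i^-$ and $(i+2)^-$ are joined twice.

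Glue the boundary of the vertex $i^+$ to that of $i^-$, matching the ends of the edges according to the columns of the following table:
$$\begin{array}{l|cccc}
\mbox{edge from $i^+$ to}&(i+1)^+&i^-&(i-1)^+&(i+1)^-\\ \hline
\mbox{edge from $i^-$ to}&i^+&(i-1)^+&(i-2)^-&(i+2)^-
\end{array}$$
The two rows list the edges in opposite cyclic orders, so we obtain an orientable surface $\Sigma=\partial U$ of genus $n$. The rule is $\rho$-invariant. The edges close up into $n$ curves $B_i$, and $B_i$ reads $x_ix_{i+1}^2x_{i+2}^{-1}$.

The classes of the $B_i$ in $H_1(U)$ form a circulant matrix, with determinant $\prod_{\zeta^n=1}(1+2\zeta-\zeta^2)$. The roots $1\pm\sqrt2$ are not roots of unity, so this integer is not zero. It is divisible by $4$, because of the factors with $\zeta=\pm1$. Hence the $B_i$ form a basis of $H_1(U;\mathbf Q)$, and in particular they do not separate $\Sigma$. So we have a twisted Heegaard diagram. Also, $\widehat U$ is neither $\Sp^3$ nor $\mathbf{RP}^3$, so $U$ is not an $I$-bundle.

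The graph $\Gamma$ stays connected when any two vertices are removed. If at most one of them is on the equator, the rest of the equator is connected and every remaining vertex is joined to it. If both are on the equator, the two parallels are intact and each remaining equatorial vertex is joined to both. In particular $\Gamma$ is connected and has no cut vertex, so $\cB$ meets every essential disc of $U$ by the usual outermost arc argument. Thus Theorem \ref{jsj} applies, and it remains to show that $\cA=\emptyset$.

Suppose that $A\in\cA$. Isotope $A$, keeping it disjoint from $\cB$, so that $\partial A$ meets $\cC$ minimally and $A$ meets the meridian discs in no circles. No arc of $\partial A$ has both ends on the same vertex, since one side of such an arc would contain no part of $\Gamma$ and the arc could be removed. So both boundary curves of $A$ read cyclically reduced words. A lift $\widetilde A$ to the universal covering therefore crosses a line of balls and meridian discs, meeting each of these discs in one arc and each of these balls in one square.

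The boundary of a square meets $\Gamma$ only in two vertices. So one side of the square, which we call {\it small\/}, contains no other vertex, and contains only edges joining those two. The small side thus contains at most one of the four edge ends at a vertex $i^+$, and at most two at a vertex $i^-$. Two consecutive squares share an arc in a meridian disc, and this arc divides the four points of $\cB$ on that disc into two sets. Since $1+2<4$, the two small sides lie on the same side of the arc.

The small sides therefore make up one whole side of $\widetilde A$, which lies within bounded distance of $\widetilde A$. But $T$ is the convex hull of its vertices with non-cyclic stabilizer, so each side of $\widetilde A$ contains a lifted piece of genus at least two. Such a piece does not lie within bounded distance of a line. This contradiction shows that $\cA=\emptyset$, and so $U$, marked with $\cB$, is hyperbolic.

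\end{document}
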